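\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{The optimal modulus of continuity\\ for sections and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shulman showed that a surjective $\ast$-homomorphism has a continuous section which is contractive and positive. We prove that when the quotient is separable, for every $\epsilon>0$ such a section can be chosen to satisfy
$$\|s(x)-s(y)\|\le \Big(\frac1{4\epsilon}+4\Big)\|x-y\|+\epsilon$$
on the unit ball. The leading term is sharp, including its constant: even for exact C*-algebras the coefficient cannot be made smaller than $\frac1{4\epsilon}-\frac12$. The same two bounds hold for lifts of $\ast$-homomorphisms from cones to asymptotic homomorphisms.

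As an application, a countable group $\Gamma$ is amenable if and only if every quotient map of $C^*_r(\mathbb Z\wr\Gamma)$ has a section which is uniformly continuous on the unit ball.
\end{abstract}

\tableofcontents

\section{Introduction}

A surjective $\ast$-homomorphism $\pi:B\to D$ always has a continuous section, by the theorem of Bartle and Graves \cite{BG}. Sharpening a result of Loring, Shulman \cite{Sh} proved that the section can be taken contractive, positive, selfadjoint, unital, and equivariant for a compact group. She used it to lift $\ast$-homomorphisms from cones to contractive positive asymptotic homomorphisms, and went on to obtain general homotopy lifting theorems \cite{Sh2}.

These sections come from Michael's selection theorem, which gives no estimate for $\|s(x)-s(y)\|$. Estimates are available when $D$ is separable and has a good approximation property. There is a completely positive section if $D$ is nuclear \cite{CE}, and a bounded linear one if $D$ has the bounded approximation property \cite{Ando}. Some such hypothesis is needed, since Zhao, Dong and Tao \cite{ZDT} recently found a separable extension with no bounded linear section. By a theorem of Godefroy and Kalton \cite{GK} it has no Lipschitz section either.

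\medskip

In the first part of this paper we add to Shulman's theorem an estimate that holds for all separable quotients.

\medskip

{\bf Theorem.} {\it (Theorem \ref{section}) Let $\pi:B\to D$ be a surjective $\ast$-homomorphism with $D$ separable, and let $\epsilon>0$. Then $\pi$ has a continuous, contractive, positive, selfadjoint section $s$, unital if $\pi$ is, such that
$$\|s(x)-s(y)\|\le \Big(\frac1{4\epsilon}+4\Big)\|x-y\|+\epsilon\qquad(\|x\|,\|y\|\le1).$$
If $\pi$ is equivariant for a compact group, $s$ can be made equivariant as well.}

\medskip

\noindent An argument of Kalton shows that separability cannot be omitted ({\bf Proposition \ref{nonseparable}}).

The second part shows that the estimate is optimal. For a section $s$ put
$$\omega_s(t)=\sup\{\|s(x)-s(y)\| : \|x\|,\|y\|\le1,\ \|x-y\|\le t\},\qquad \omega_s(0+)=\inf_{t>0}\omega_s(t).$$

{\bf Theorem.} {\it (Theorem \ref{optimal}) Let $\Gamma$ be a countable non-amenable group. There is a surjective $\ast$-homomorphism $C^*_r(\mathbb Z\wr\Gamma)\to D$ all of whose sections, continuous or not, satisfy
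$$\omega_s(t)+\frac{\omega_s(0+)}t\ge1\qquad(0<t\le2).$$
In particular, if $0<\epsilon\le1$ and $\omega_s(t)\le Lt+\epsilon$ for all $t$, then $L\ge\frac1{4\epsilon}-\frac12$.}

\medskip

Thus the best coefficient valid for all separable quotients is $\frac1{4\epsilon}+O(1)$. We do not determine the bounded term, which lies between $-\frac12$ and $4$. When $\Gamma$ is a free group, the C*-algebras in the example are exact. We also get a characterization of amenability in terms of uniformly continuous sections ({\bf Corollary \ref{amenable}}), which can be compared with the characterization by unitarizability of wreath products due to Monod and Ozawa \cite{MO}.

Both bounds carry over to Shulman's theorem on cones.

\medskip

{\bf Theorem.} {\it (Theorem \ref{cones}) Let $A$ be separable and $\epsilon>0$. Every $\ast$-homomorphism $CA\to B/I$ lifts to a contractive positive asymptotic homomorphism $(f_t)$ with
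$\|f_t(x)-f_t(y)\|\le(\frac1{4\epsilon}+4)\|x-y\|+\epsilon$
for all $t$ and all contractions $x,y$. In general the coefficient cannot be smaller than $\frac1{4\epsilon}-\frac12$.}

\medskip

Several ideas in the proofs come from earlier work. The upper bound combines Arveson's gluing of lifts \cite{Arv} with nonlinear approximations of the identity by maps with relatively compact range, as studied by Kalton \cite{K12}. The lower bound uses a sequence of finite actions and a problem that can be solved on the product of two different ones but not on the diagonal. The linear example of \cite{ZDT} follows this pattern too. Randomly coloured graphs in which long walks rarely match appear in the construction \cite{OAI} of a separable Banach space that is not approximable in Kalton's sense. The sharp constant comes from two uniformly close representations of a free group (Lemma \ref{reps}). They are free dilations of the kind considered by Bo\.zejko \cite{Boz}, and they differ by finite rank operators, like the representations of Pytlik and Szwarc \cite{PS}.

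\section{Preliminaries}

{\bf Sections.} We write $D_1$ for the closed unit ball and $D_+$ for the positive cone of a C*-algebra $D$. A map $s$, linear or not, is {\it contractive} if $\|s(x)\|\le\|x\|$, {\it positive} if $s(x)\ge0$ whenever $x\ge0$, and {\it selfadjoint} if $s(x^*)=s(x)^*$. Given a surjective $\ast$-homomorphism $\pi:B\to D$, we call a map from $D_1$ to $B$ or to $D$ {\it admissible} if it is contractive, positive and, in case $\pi$ is unital, sends $1$ to $1$. Actions of compact groups are point-norm continuous.

For a positive contraction $u\in I=\ker\pi$ and $b,c\in B$ let
$$\Lambda_u(b,c)=u^{1/2}bu^{1/2}+(1-u)^{1/2}c(1-u)^{1/2}.$$
Then $\Lambda_u:B\oplus B\to B$ is a positive linear contraction, unital if $B$ is, and $\pi(\Lambda_u(b,c))=\pi(c)$. The next fact is standard.

\begin{lemma}\label{glue}
For a compact set $K\subset B$ and $\gamma>0$ there is a positive contraction $u\in I$ such that for all $b,c\in K$
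$$\|\Lambda_u(b,b)-b\|\le\gamma,\qquad \|\Lambda_u(b,c)\|\le\max\{\|b\|,\|\pi(c)\|\}+\gamma.$$
\end{lemma}
\begin{proof}
As the maps $\Lambda_u$ are contractions, it is enough to treat finite $K$. Let $u$ run through a quasicentral approximate unit of $I$. Then $\Lambda_u(b,b)\to b$. Write $c=c'+c''$ with $\|c'\|=\|\pi(c)\|$ and $c''\in I$. Then $\|\Lambda_u(b,c')\|\le\max\{\|b\|,\|\pi(c)\|\}$ and $\Lambda_u(0,c'')\to0$.
\end{proof}

{\bf Cones.} The cone over $A$ is $CA=C_0((0,1],A)$. An {\it asymptotic homomorphism} from $A$ to $B$ is a family of maps $f_t:A\to B$, $t\ge1$, such that each function $t\mapsto f_t(a)$ is bounded and continuous, and the induced map $A\to C_b([1,\infty),B)/C_0([1,\infty),B)$ is a $\ast$-homomorphism. It {\it lifts} $f:A\to B/I$ if $f_t(a)+I=f(a)$ for all $a$ and $t$.

\medskip

{\bf Free groups.} Let $\F=\F_n$ be the free group on $a_1,\dots,a_n$, where $n\ge2$. Let $S=\{a_1^{\pm1},\dots,a_n^{\pm1}\}$, let $|g|$ be the word length and $\lambda$ the left regular representation. A unitary representation is {\it tempered} if it extends to $C^*_r(\F)$. We use four known results.

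\begin{enumerate}
\item[(F1)] (Cowling--Haagerup--Howe \cite{CHH}) If a unitary representation $\sigma$ has a cyclic vector $\xi$ such that $g\mapsto\langle\sigma(g)\xi,\xi\rangle$ lies in $\ell^p(\F)$ for all $p>2$, then $\sigma$ is tempered.

\item[(F2)] (Voiculescu \cite{V}) If $\sigma$ is a tempered representation on a separable space $H$, there are isometries $J_m:H\to\ell^2(\F)$ with $\|\lambda(g)J_m-J_m\sigma(g)\|\to0$ for all $g$. Voiculescu's theorem applies because $C^*_r(\F)$ contains no nonzero compact operator.

\item[(F3)] (Erd\H os--Sachs \cite{ES}) For $d,m\ge3$ there is a $d$-regular graph of girth at least $m$ with at most $d^m$ vertices. For $d=2n$, split it into $n$ two-factors by Petersen's theorem and orient their cycles. This gives a nonempty right $\F$-set $V$ with $|V|\le d^m$ such that $pg\ne p$ for $p\in V$ and $1\le|g|<m$.

\item[(F4)] (Gaboriau--Lyons \cite{GL}) If $\Gamma$ is a countable non-amenable group, there is an essentially free measure preserving action of $\F_2$ on $[0,1]^\Gamma$ whose orbits are almost surely contained in the orbits of the Bernoulli shift. By restriction the same holds for each $\F_n$.
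\end{enumerate}

\section{Contractive sections with a modulus of continuity}

We first construct approximate sections with relatively compact range.

\begin{lemma}\label{local}
Let $\pi:B\to D$ be a surjective $\ast$-homomorphism, $F\subset D_1$ a nonempty finite set and $L,\gamma>0$. There is a continuous admissible map $T:D_1\to B$ with relatively compact range such that for all $x,y\in D_1$
\begin{align*}
\|\pi T(x)-x\|&\le(L+3)\dist(x,F)+\gamma,\\
\|\pi T(x)-\pi T(y)\|&\le(L+3)\|x-y\|+\frac1{4L}+\gamma.
\end{align*}
\end{lemma}
\begin{proof}
Enlarging $F$, we may assume that $F=F^*$, that $0\in F$, and that $1\in F$ if $\pi$ is unital. Fix $\beta>0$.

\medskip

{\it Step 1: a discontinuous map into $D$.} Let $r(x)=\dist(x,F)$ and let $P(x)\in F$ be a point nearest to $x$. Partition $D_1$ into finitely many sets, each contained in $D_+$ or disjoint from it, on which all the functions $x\mapsto\|x-a\|$, $a\in F$, vary by at most $\beta$. Pick a point in each set, and let $Q(x)$ be the point picked in the set containing $x$. Then
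\begin{equation}\label{PQ}
\|Q(x)\|\le\|x\|+\beta,\qquad \|Q(x)-P(y)\|\le\|x-y\|+r(y)+\beta.
\end{equation}
Choose a positive contraction $e\in D$ with $\|e^{1/2}ae^{1/2}-a\|\le\beta$ for $a\in F$, and put
$$M(x)=\tfrac12\big(P(x)+Q(x)+r(x)e\big),\qquad N(x)=\|x\|+r(x)+\beta.$$
By (\ref{PQ}), $\|M(x)\|\le N(x)$ and $\|M(x)-x\|\le2r(x)+\beta$. In $M(x)-M(y)$ we pair $Q(x)$ with $P(y)$ and $P(x)$ with $Q(y)$. Since $r$ is $1$-Lipschitz, this gives
\begin{equation}\label{M}
\|M(x)-M(y)\|\le\|x-y\|+\max\{r(x),r(y)\}+\beta\le2\|x-y\|+r(y)+\beta.
\end{equation}
Define
$$\kappa(x)=\frac{(\|x\|-Lr(x))_+}{N(x)}\in[0,1],\qquad\theta(x)=\kappa(x)M(x).$$
The map $\theta$ is contractive and its range spans a finite-dimensional space. As $(1-\kappa(x))N(x)\le(L+1)r(x)+\beta$, we have
\begin{equation}\label{th1}
\|\theta(x)-x\|\le(L+3)r(x)+2\beta.
\end{equation}
We claim that also
\begin{equation}\label{th2}
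\|\theta(x)-\theta(y)\|\le(L+3)\|x-y\|+\frac1{4L}+\beta.
\end{equation}
We may assume that $\kappa(x)\ge\kappa(y)$ and $\kappa(x)>0$. Then $\kappa(x)N(x)=\|x\|-Lr(x)$ and $\kappa(y)N(y)\ge\|y\|-Lr(y)$. Hence
\begin{align*}
(\kappa(x)-\kappa(y))N(x)&\le(1-\kappa(y))(\|x\|-\|y\|)-(L+\kappa(y))(r(x)-r(y))\\
&\le(L+1)\|x-y\|.
\end{align*}
Since $\|y\|\le1$, we have $\kappa(y)r(y)\le(1-Lr(y))_+\,r(y)\le\frac1{4L}$. Now (\ref{th2}) follows from (\ref{M}) and the identity
$$\theta(x)-\theta(y)=(\kappa(x)-\kappa(y))M(x)+\kappa(y)(M(x)-M(y)).$$

{\it Step 2: admissibility.} Replace $\theta(x)$ by $\frac12(\theta(x)+\theta(x^*)^*)$. This preserves contractivity, (\ref{th1}) and (\ref{th2}). If $x\ge0$, then now $\theta(x)=\kappa(x)\re M(x)$. Here $Q(x)\ge0$, and $\re P(x)+r(x)e$ is within $\beta$ of the positive element $e^{1/2}(\re P(x)+r(x))e^{1/2}$. So replacing $\theta(x)$ by its positive part, for $x\ge0$, moves it by at most $\beta$. If $\pi$ is unital we reset $\theta(1)=1$, which by (\ref{th1}) is within $2\beta$ of the original value.

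The range of $\theta$ is still relatively compact. Partition it into finitely many sets of diameter at most $\beta$, each contained in $D_+$ or disjoint from it, with $\{1\}$ as one of the sets in the unital case. Replace all values in each set by one point of smallest norm in the closure of that set. Now $\theta$ is admissible and has finite range, and since the symmetrization no value has moved by more than $3\beta$.

\medskip

{\it Step 3: lifting and continuity.} Lift each value of $\theta$ to an element of $B$ of the same norm, lifting positive elements to positive elements and, in the unital case, $1$ to $1$. Let $b_z$ be the lift of $\theta(z)$. For $z\in D_1$ let $U_z$ be an open ball in $D_1$ around $z$ of radius at most $\beta$, which misses $D_+$ if $z\notin D_+$ and, in the unital case, misses $1$ if $z\ne1$. Take a locally finite partition of unity $(\phi_z)$ with $\phi_z$ vanishing outside $U_z$, and set
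$$T(x)=\sum_{z\ne0}\phi_z(x)\min\Big\{1,\frac{\|x\|}{\|z\|}\Big\}\,b_z.$$
This map is continuous and admissible, and its range lies in the convex hull of a finite set. As $\theta$ is contractive, $\pi T(x)$ is within $\beta$ of $\sum_z\phi_z(x)\theta(z)$, and only points $z$ with $\|z-x\|\le\beta$ contribute to this sum. So $\pi T$ satisfies (\ref{th1}) and (\ref{th2}) up to errors $C\beta$, where $C$ depends only on $L$. It remains to take $\beta$ small.
\end{proof}

\begin{theorem}\label{section}
Let $\pi:B\to D$ be a surjective $\ast$-homomorphism with $D$ separable, and let $\epsilon>0$. Then $\pi$ has a continuous, contractive, positive, selfadjoint section $s:D\to B$, unital if $\pi$ is, such that
\begin{equation}\label{main}
\|s(x)-s(y)\|\le\Big(\frac1{4\epsilon}+4\Big)\|x-y\|+\epsilon\qquad(x,y\in D_1).
\end{equation}
If a compact group $G$ acts on $B$ and $D$ and $\pi$ is equivariant, $s$ can be made equivariant as well.
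\end{theorem}
\begin{proof}
Let $L=\frac1{4\epsilon}+1$. Choose $\gamma>0$ with $\frac1{4L}+2\gamma\le\epsilon$ and put $\gamma_n=2^{-n}\gamma$. Let $F_1\subset F_2\subset\dots$ be nonempty finite sets with dense union in $D_1$. Let $T_n$ be given by Lemma \ref{local} for $F_n,L,\gamma_n$, and put $\theta_n=\pi T_n$. Then $\theta_n\to\mathrm{id}$ uniformly on compact subsets of $D_1$.

We define continuous admissible maps $s_n:D_1\to B$ with relatively compact ranges. If $\pi$ is unital, let $s_0(x)=\rho(x)1$ for a state $\rho$ of $D$; otherwise let $s_0=0$. Given $s_0,\dots,s_{n-1}$, let $K$ be a compact set containing $0$ and the ranges of these maps and of $T_n$. Apply Lemma \ref{glue} to $K-K$ and $\gamma_n$ to get $u_n$, and put
$$s_n(x)=\Lambda_{u_n}(s_{n-1}(x),T_n(x)).$$
Then $\pi s_n=\theta_n$ and
$$\|s_n(x)-s_n(y)\|\le\max\{\|s_{n-1}(x)-s_{n-1}(y)\|,\|\theta_n(x)-\theta_n(y)\|\}+\gamma_n.$$
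By induction the left side is at most $(L+3)\|x-y\|+\frac1{4L}+\gamma+\gamma_1+\dots+\gamma_n$. So every $s_n$ satisfies (\ref{main}).

For $1\le m<n$, comparing $s_m(x)$ with $\Lambda_{u_n}(s_m(x),s_m(x))$ gives
$$\|s_n(x)-s_m(x)\|\le\max\{\|s_{n-1}(x)-s_m(x)\|,\|\theta_n(x)-\theta_m(x)\|\}+2\gamma_n.$$
By induction on $n$,
$$\|s_n(x)-s_m(x)\|\le\sup_{k\ge m}\|\theta_k(x)-\theta_m(x)\|+2\gamma_m.$$
Thus $(s_n)$ converges uniformly on compact sets. Since $D_1$ is a metric space, the limit $s$ is continuous. It is an admissible section over $D_1$ and satisfies (\ref{main}).

Replace $s(x)$ by $\frac12(s(x)+s(x^*)^*)$ and then, in the equivariant case, by $\int_Gg^{-1}s(gx)\,dg$. Both operations preserve the properties obtained so far; continuity of the integral follows from dominated convergence. Finally put $s(x)=\|x\|\,s(x/\|x\|)$ for $\|x\|>1$.
\end{proof}

The next proposition shows that no estimate like (\ref{main}) holds for non-separable quotients. Its proof is the argument by which Kalton \cite{K11} excluded uniformly continuous sections of the same map.

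\begin{proposition}\label{nonseparable}
Every section $s$ of $\ell^\infty\to\ell^\infty/c_0$ has $\omega_s(0+)\ge\frac12$.
\end{proposition}
\begin{proof}
Take a strictly increasing family of projections $p_\alpha\in\ell^\infty/c_0$ indexed by the countable ordinals, and fix $k\in\mathbb N$. For $A=\{\alpha_1<\dots<\alpha_k\}$ let $x_A=\frac1k\sum_ip_{\alpha_i}$. If $A'=\{\beta_1<\dots<\beta_k\}$, then $\|x_A-x_{A'}\|=\frac1k$ when $\alpha_1<\beta_1<\dots<\alpha_k<\beta_k$, and $\|x_A-x_{A'}\|=1$ when $\alpha_k<\beta_1$.

Fix $m$ and let $h(A)$ be the $m$-th coordinate of $s(x_A)$. Define $h(A)\in\mathbb C$ for $|A|<k$ by downward induction, so that for every $N\in\mathbb N$ there are uncountably many $\beta$ above $A$ with $|h(A\cup\{\beta\})-h(A)|<1/N$. This is possible because $\mathbb C$ is second countable. Let $C_m$ be the set of limit ordinals $\alpha$ in which these $\beta$ are cofinal, for all $N$ and all $A\subset\alpha$ with $|A|<k$. This set is closed and unbounded.

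Given a $k$-element set $A\subset C_m$, we can choose $\beta_1,\dots,\beta_k$ one after another, interlacing $A$ as above, with $|h(\{\beta_1,\dots,\beta_k\})-h(\emptyset)|<k/N$. Hence $|h(A)-h(\emptyset)|\le\omega_s(1/k)$. The set $\bigcap_mC_m$ is unbounded, and for $A,A'$ in it with $\max A<\min A'$ we get
$$1\le\|s(x_A)-s(x_{A'})\|\le2\omega_s(1/k).\qedhere$$
\end{proof}

\section{Optimality and applications}

\subsection{Two uniformly close representations}

\begin{lemma}\label{reps}
Let $|\zeta|=1$ and $t>|1-\zeta|$. For large $n$ there are tempered representations $\sigma,\sigma'$ of $\F=\F_n$ on a separable Hilbert space $H$, and two orthonormal bases $(\xi_k)$, $(\eta_k)$ of one $n$-dimensional subspace of $H$, such that
$$\sup_{g\in\F}\|\sigma(g)-\sigma'(g)\|\le t,\qquad \sigma(a_k)\eta_k=\xi_k,\qquad\sigma'(a_k)\eta_k=\zeta\xi_k\quad(1\le k\le n).$$
\end{lemma}
\begin{proof}
Let $(\xi_k)$ be the standard basis and $(\eta_k)$ the Fourier basis of $\mathbb C^n$, so that $|\langle\xi_k,\eta_l\rangle|=n^{-1/2}$. Write $\xi(a_k)=\xi_k$ and $\xi(a_k^{-1})=\eta_k$. Put $H_1=\mathbb C^n$, and $H_g=\xi(b^{-1})^\perp\subset\mathbb C^n$ if the reduced word $g$ ends with $b\in S$. Let
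$$H=\bigoplus_{g\in\F}\delta_g\otimes H_g\subset\ell^2(\F)\otimes\mathbb C^n,$$
and identify $H_1$ with $\delta_1\otimes H_1$. For $b\in S$, the operator $\lambda(b)\otimes1$ maps $H\ominus\mathbb C\xi(b^{-1})$ onto $H\ominus\mathbb C\xi(b)$. Extend it to a unitary $\sigma_\zeta(b)$ of $H$ by $\xi(b^{-1})\mapsto\zeta^{\pm1}\xi(b)$ for $b=a_k^{\pm1}$. Since $\sigma_\zeta(b^{-1})=\sigma_\zeta(b)^*$, this defines a representation. We take $\sigma=\sigma_1$ and $\sigma'=\sigma_\zeta$.

Let $g=b_1\cdots b_m$ be reduced and $\eta\in H_1$. When the letters of $g$ are applied to $\eta$ in turn, a component that has left $H_1$ never returns. So the component of $\sigma_\zeta(g)\eta$ in $H_1$ is, up to a power of $\zeta$,
\begin{equation}\label{coefficient}
\langle\eta,\xi(b_m^{-1})\rangle\prod_{i=1}^{m-1}\langle\xi(b_{i+1}),\xi(b_i^{-1})\rangle\;\xi(b_1).
\end{equation}
A factor of the product has modulus $n^{-1/2}$ if $b_i$ and $b_{i+1}$ have the same sign, and vanishes otherwise. Thus $\langle\sigma_\zeta(g)\eta,\eta\rangle$ is nonzero for at most $2n^m$ words of length $m$, and there it is bounded by $n^{-(m-1)/2}\|\eta\|^2$. It therefore lies in $\ell^p(\F)$ for all $p>2$. The translates of $H_1$ span a dense subspace, because $\sigma_\zeta(g)\eta=\delta_g\otimes\eta$ for $\eta\in H_g$. By (F1), applied to each $\eta\in H_1$, both representations are tempered.

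Finally, with $\chi_i=\sigma(b_1\cdots b_{i-1})\xi(b_i)$ and suitable $z_i\in\{\zeta-1,\bar\zeta-1\}$ we have
$$\sigma'(g)\sigma(g)^{-1}=(1+z_1\chi_1\chi_1^*)\cdots(1+z_m\chi_m\chi_m^*).$$
By (\ref{coefficient}), $|\chi_i^*\chi_j|\le n^{-(j-i)/2}$ for $i<j$. So the strictly upper triangular matrix $N$ with these entries $\chi_i^*\chi_j$ has norm at most $\kappa=(\sqrt n-1)^{-1}$. Let $X:\mathbb C^m\to H$ have columns $\chi_i$ and let $Z=\operatorname{diag}(z_i)$. Then $X^*X=1+N+N^*$, and expanding the product gives
$$\sigma'(g)\sigma(g)^{-1}-1=X\Big(\sum_{k\ge0}Z(NZ)^k\Big)X^*.$$
For $\kappa<\frac12$ the norm of this operator is at most $|1-\zeta|\frac{1+2\kappa}{1-2\kappa}$, which is less than $t$ for large $n$.
\end{proof}

\subsection{Coloured finite actions}

\begin{lemma}\label{colours}
Let $\F=\F_n$ and $R\in\mathbb N$. There are nonempty finite right $\F$-sets $V_1,V_2,\dots$ and a map $c$ from $\bigsqcup_iV_i$ to a finite set such that:
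\begin{enumerate}
\item[(a)] $c(pg)\ne c(p)$ whenever $1\le|g|\le2R+2$;
\item[(b)] for $i\ne j$ there is a map $w$ from $W_{ji}=\{(v,p)\in V_j\times V_i: c(v)=c(p)\}$ to $\F$ such that $w(vb,pb)=w(v,p)b$ whenever $b\in S$ and both pairs lie in $W_{ji}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=2n$. The colours are the pairs in $\{1,\dots,d^{2R+3}\}\times\{1,\dots,2d^2\}$. Suppose that $V_1,\dots,V_{i-1}$ have been chosen and coloured, and have $N$ points in all. Take $m\ge2R+3$ with $2^m>N$, and let $V_i$ be given by (F3). Choose the first coordinates of the colours greedily so that (a) holds, and the second coordinates independently and uniformly at random.

Consider $p\in V_i$, $v\in\bigsqcup_{j<i}V_j$ and a reduced word $b_1\cdots b_{m-1}$. The $m$ points $pb_1\cdots b_k$, $0\le k<m$, are distinct. So the probability that $c(pb_1\cdots b_k)=c(vb_1\cdots b_k)$ for all these $k$ is at most $(2d^2)^{-m}$. There are at most $Nd^{2m}$ such triples, and $N2^{-m}<1$. Hence we can fix a colouring of $V_i$ for which this never happens.

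For $i\ne j$, join $(v,p)$ to $(vb,pb)$ by an edge labelled $b$ whenever both lie in $W_{ji}$. By construction, paths in $W_{ji}$ labelled by reduced words have bounded length. If a closed path had a nontrivial label in $\F$, then reducing it cyclically and taking powers would give arbitrarily long such paths. So all closed paths have trivial label. Choose a base point in each component, and let $w(v,p)$ be the label of any path from the base point to $(v,p)$.
\end{proof}

\subsection{A lower bound for all sections}

Call $\nu=(\zeta,t,\delta)$ a {\it parameter} if $\zeta$ is a root of unity and $t>|1-\zeta|$ and $\delta>0$ are rational. We make the following construction for each of the countably many parameters.

\medskip

{\bf Matrices.} Take $n,\sigma,\sigma',\xi_k,\eta_k$ from Lemma \ref{reps}. Apply (F2) to $\sigma$ and $\sigma'$, and compose the isometries with multiplication by $g\mapsto(1-|g|/R)_+$. This multiplication operator commutes with $\lambda(b)$, $b\in S$, up to $1/R$, and tends strongly to $1$ as $R\to\infty$. We obtain an integer $R\ge1/\delta$ and contractions $J,J':H\to\ell^2(\F)$, with ranges supported on $\{|g|\le R\}$, such that
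$$\|\lambda(b)J-J\sigma(b)\|\le\delta,\qquad\|J^*J\xi_k-\xi_k\|\le\delta\qquad(b\in S,\ 1\le k\le n),$$
and likewise for $J'$ and $\sigma'$. Put
$$Y_g=J\sigma(g)^{-1}\sigma'(g)J'^*,\qquad T_k=J'\xi_k\xi_k^*J^*,\qquad T_k'=J'\eta_k\eta_k^*J^*.$$
For $g\in\F$ and $b\in S$ we have
\begin{equation}\label{Y}
\|Y_g\|\le1,\qquad\|Y_g-Y_1\|\le t,\qquad\|\lambda(b)Y_{gb}\lambda(b)^*-Y_g\|\le2\delta.
\end{equation}
The operators $T_k,T_k'$ have trace norm at most $1$. Since $(\xi_k)$ and $(\eta_k)$ are orthonormal bases of the same space,
\begin{equation}\label{twobases}
T:=\frac1n\sum_kT_k=\frac1n\sum_kT_k'.
\end{equation}
The vectors $\lambda(a_k)J\eta_k$ and $\lambda(a_k)J'\eta_k$ are within $\delta$ of $J\xi_k$ and $\zeta J'\xi_k$, and $\Tr(Y_1T_k)=\langle J'^*J'\xi_k,J^*J\xi_k\rangle$. Therefore
\begin{equation}\label{T}
\|\lambda(a_k)T_k'\lambda(a_k)^*-\zeta T_k\|_1\le2\delta,\qquad|\Tr(Y_1T)-1|\le2\delta.
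\end{equation}
We regard all these operators as matrices indexed by $\Omega=\{g:|g|\le R+1\}$.

\medskip

{\bf Models.} Take $V_i,c,w$ from Lemma \ref{colours}. A {\it model} for $(\nu,i)$ is a unital C*-algebra $A_{\nu,i}$ with a tracial state $\tau$, together with
\begin{itemize}
\item a unitary representation $u$ of $\F$ in $A_{\nu,i}$;
\item projections $q_p$, $p\in V_i$, with sum $1$ and $u_g^*q_pu_g=q_{pg}$;
\item a projection $e$ that commutes with all $q_p$ and has $\tau(1-e)\le\delta/|\Omega|$.
\end{itemize}
The simplest model is the matrix algebra $B(\ell^2(V_i))$ with the permutation representation and $e=1$. The projection $e$ will be needed for Theorem \ref{optimal}.

Fix a model for each $(\nu,i)$. By Lemma \ref{colours}(a), for $p\in V_i$ the elements $u_g^*q_pu_h$, $g,h\in\Omega$, are matrix units. Let $\Phi_p:B(\ell^2(\Omega))\to A_{\nu,i}$ be the corresponding $\ast$-homomorphism. Then $\Phi_p(1)=\sum_{g\in\Omega}q_{pg}$. So, again by (a), $\Phi_p$ and $\Phi_{p'}$ have orthogonal ranges whenever $p\ne p'$ have the same colour. If $X$ is supported on $\{|g|\le R\}$ and $b\in S$, then
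\begin{equation}\label{cov}
\Phi_{pb}(X)=\Phi_p(\lambda(b)X\lambda(b)^*).
\end{equation}
Since $\tau$ is a trace, for all $X$ and all $z\in A_{\nu,i}$
\begin{equation}\label{trace}
\tau(\Phi_p(X))=\tau(q_p)\Tr X,\qquad|\tau(\Phi_p(X)z)|\le\tau(q_p)\|X\|_1\|z\|.
\end{equation}

{\bf Test elements.} For $v\in V_j$ and $p\in V_i$ let $k(v,p)\in[0,\infty]$ be the infimum of the lengths of the words $g$ with $c(vg)\ne c(pg)$, and put
$$\psi(v,p)=\min\{1,(k(v,p)-1)_+/R\}.$$
Then $\psi(v,v)=1$ and $|\psi(vb,pb)-\psi(v,p)|\le1/R\le\delta$ for $b\in S$. If $\psi(vb,pb)>0$, then $c(vb)=c(pb)$ and $c(v)=c(p)$.

For $v\in V_j$ define $x_v,y_v\in\prod_iA_{\nu,i}$ by $y_v(j)=0$ and
\begin{align*}
x_v(i)&=e\sum_p\psi(v,p)\,\Phi_p(Y_1)&&\text{for all }i,\\
y_v(i)&=e\sum_p\psi(v,p)\,\Phi_p(Y_{w(v,p)})&&\text{for }i\ne j,
\end{align*}
where $p$ runs over the points of $V_i$ with $c(p)=c(v)$.

\begin{lemma}\label{xy}
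The elements $x_v,y_v$ are contractions, and:
\begin{enumerate}
\item[(i)] the set $\{x_v:v\in\bigsqcup_jV_j\}$ is finite;
\item[(ii)] $\|y_v(i)-x_v(i)\|\le t$ for $v\in V_j$ and $i\ne j$;
\item[(iii)] $\|y_{vb}-y_v\|\le3\delta$ for $b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms of each sum lie in orthogonal corners. So contractivity and (ii) follow from (\ref{Y}). The element $x_v$ depends only on the colours $c(vg)$, $|g|\le R$, which proves (i). For $i\ne j$, by (\ref{cov}), Lemma \ref{colours}(b) and the last property of $\psi$,
$$y_{vb}(i)=e\sum_{c(p)=c(v)}\psi(vb,pb)\,\Phi_p\big(\lambda(b)Y_{w(v,p)b}\lambda(b)^*\big).$$
Comparing this with $y_v(i)$ term by term and using (\ref{Y}) gives (iii).
\end{proof}

Thus for $i\ne j$ the family $(x_v(i))_{v\in V_j}$ is close to a slowly varying family. The next lemma shows that for $i=j$ it is not.

\begin{lemma}\label{diagonal}
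Let $z_v\in A_{\nu,j}$, $v\in V_j$, satisfy $\|z_v-x_v(j)\|\le\alpha$ and $\|z_{vb}-z_v\|\le\beta$ for all $v\in V_j$ and $b\in S$. Then
$$|1-\zeta|\,(1-\alpha-3\delta)\le\beta+2\delta(1+\alpha).$$
\end{lemma}
\begin{proof}
We estimate $\mu=\sum_{v\in V_j}\tau(\Phi_v(T)z_v)$ in two ways, using (\ref{trace}) and $\sum_v\tau(q_v)=1$.

By orthogonality and $\psi(v,v)=1$ we have $x_v(j)\Phi_v(T)=e\Phi_v(Y_1T)$. Also
$$\sum_v|\tau((1-e)\Phi_v(Y_1T))|\le\sum_v\tau((1-e)\Phi_v(1))=|\Omega|\,\tau(1-e)\le\delta.$$
So $\sum_v\tau(\Phi_v(T)x_v(j))$ is within $\delta$ of $\Tr(Y_1T)$. By (\ref{T}), $|\mu|\ge1-3\delta-\alpha$.

On the other hand, (\ref{twobases}) and the substitutions $v\mapsto va_k$ give
$$\mu=\frac1n\sum_{k,v}\tau\big(\Phi_{va_k}(T_k')z_{va_k}\big).$$
Replacing $z_{va_k}$ by $z_v$ changes the right side by at most $\beta$. By (\ref{cov}) and (\ref{T}), replacing next $\Phi_{va_k}(T_k')$ by $\zeta\Phi_v(T_k)$ changes it by at most $2\delta(1+\alpha)$. The result is $\zeta\mu$. Hence $|1-\zeta||\mu|\le\beta+2\delta(1+\alpha)$.
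\end{proof}

We now consider all parameters together, and extend each $x_v$ and $y_v$ by zero to an element of $\prod_{\nu,i}A_{\nu,i}$. This gives a countable family.

\begin{proposition}\label{lower}
Let $B\subset\prod_{\nu,i}A_{\nu,i}$ be a C*-subalgebra containing all $x_v$ and $y_v$. Let $D$ be its image in $\prod A_{\nu,i}/\bigoplus A_{\nu,i}$. Then every section $s$ of the quotient map $\pi:B\to D$ satisfies
\begin{equation}\label{ineq}
\omega_s(t)+\frac{\omega_s(0+)}t\ge1\qquad(0<t\le2).
\end{equation}
\end{proposition}
\begin{proof}
Fix $t_0\in(0,2]$. We may assume that $\omega_s(t_0)<1$. Let $\nu=(\zeta,t,\delta)$ be a parameter with $t\le t_0$. For the elements $x_v$ attached to $\nu$, the differences $s(\pi x_v)-x_v$ lie in the direct sum, and by Lemma \ref{xy}(i) there are only finitely many of them. So there is $j$ such that all their $(\nu,j)$-coordinates have norm at most $\delta$.

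For $v\in V_j$ let $z_v$ be the $(\nu,j)$-coordinate of $s(\pi y_v)$. By Lemma \ref{xy}, $\|\pi y_v-\pi x_v\|\le t_0$ and $\|\pi y_{vb}-\pi y_v\|\le3\delta$. Therefore Lemma \ref{diagonal} applies with $\alpha=\omega_s(t_0)+\delta$ and $\beta=\omega_s(3\delta)$. Letting $\delta\to0$ we get
$$|1-\zeta|\,(1-\omega_s(t_0))\le\omega_s(0+).$$
This holds for every root of unity with $|1-\zeta|<t_0$, and (\ref{ineq}) at $t_0$ follows.
\end{proof}

\subsection{An application: Wreath products and amenability}

\begin{theorem}\label{optimal}
Let $\Gamma$ be a countable non-amenable group. There is a surjective $\ast$-homomorphism $C^*_r(\mathbb Z\wr\Gamma)\to D$ all of whose sections satisfy (\ref{ineq}). In particular, if $0<\epsilon\le1$ and a section satisfies $\|s(x)-s(y)\|\le L\|x-y\|+\epsilon$ on $D_1$, then $L\ge\frac1{4\epsilon}-\frac12$.
\end{theorem}
\begin{proof}
We build models by co-induction, as in Epstein's work \cite{Ep}. Fix a parameter $\nu$, and let $\F=\F_n$ act on $Z=[0,1]^\Gamma$ as in (F4). After discarding a null set, both $\F$ and $\Gamma$ act freely and $\F z\subset\Gamma z$ for all $z$.

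Let $Z_{\nu,i}$ be the set of pairs $(z,f)$, where $z\in Z$ and $f:\Gamma z\to V_i$ satisfies $f(gz')=f(z')g^{-1}$ for $g\in\F$ and $z'\in\Gamma z$. We view it as a Borel subset of $Z\times V_i^\Gamma$. Given $z$, such an $f$ is specified by arbitrary values at one point of each $\F$-orbit in $\Gamma z$. Choose these values independently and uniformly. The law of $f$ does not depend on the points used, so it depends only on the set $\Gamma z$. We get a probability measure on $Z_{\nu,i}$ which is invariant under the action $\gamma(z,f)=(\gamma z,f)$ of $\Gamma$.

Let $A_{\nu,i}$ be the von Neumann algebra crossed product of $L^\infty(Z_{\nu,i})$ by $\Gamma$, with its canonical trace and canonical unitaries $U_\gamma$. Let $q_p$ be the indicator of $\{f(z)=p\}$, and put
$$u_g=\sum_{\gamma\in\Gamma}1_{\{g^{-1}z=\gamma^{-1}z\}}U_\gamma\qquad(g\in\F).$$
Then $u$ is a unitary representation implementing $(z,f)\mapsto(gz,f)$, so $u_g^*q_pu_g=q_{pg}$. For a finite set $K\subset\Gamma$ let $e$ be the indicator of the set where $g^{-1}z\in K^{-1}z$ for all $|g|\le2R$. We choose $K$, independently of $i$, so large that $\tau(1-e)\le\delta/|\Omega|$. This defines the models.

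We have $u_g^*q_pu_h=q_{pg}u_{g^{-1}h}$, and for $|g|,|h|\le R$ the element $eu_{g^{-1}h}$ involves only the $U_\gamma$ with $\gamma\in K$. So each $x_v$ and $y_v$ is a finite sum $\sum_\gamma\phi_\gamma U_\gamma$ with coefficients in the commutative von Neumann algebra $\mathcal C=\prod_{\nu,i}L^\infty(Z_{\nu,i})$. Countably many coefficients occur. They lie in a C*-subalgebra of $\mathcal C$ generated by countably many projections, hence in one generated by a single unitary. The translates of this unitary define an equivariant $\ast$-homomorphism $C(\mathbb T^\Gamma)\to\mathcal C$ whose range contains all the coefficients. Passing to reduced crossed products in each coordinate, we get a $\ast$-homomorphism
$$\Psi:C^*_r(\mathbb Z\wr\Gamma)=C(\mathbb T^\Gamma)\rtimes_r\Gamma\to\prod_{\nu,i}A_{\nu,i}$$
whose range $B$ contains all $x_v$ and $y_v$.

Let $\pi:B\to D$ be as in Proposition \ref{lower}. If $s$ is a section of $\pi\Psi$, then $\Psi s$ is a section of $\pi$ and $\omega_{\Psi s}\le\omega_s$. So $s$ satisfies (\ref{ineq}). For the last statement take $t=2\epsilon$ in (\ref{ineq}), which gives $2L\epsilon+\epsilon+\frac12\ge1$.
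\end{proof}

For $\Gamma=\F_2$ the algebra $C(\mathbb T^\Gamma)\rtimes_r\Gamma$ and its quotients are exact (see \cite{BO}). So the leading term in Theorem \ref{section} cannot be improved even for separable exact C*-algebras, and even if continuity, contractivity and positivity of the section are given up.

\begin{corollary}\label{amenable}
A countable group $\Gamma$ is amenable if and only if every surjective $\ast$-homomorphism from $C^*_r(\mathbb Z\wr\Gamma)$ has a section which is uniformly continuous on the unit ball.
\end{corollary}
\begin{proof}
If $\Gamma$ is amenable, every quotient of $C^*_r(\mathbb Z\wr\Gamma)$ is separable and nuclear, so there is a completely positive contractive section by the Choi--Effros theorem \cite{CE}. If $\Gamma$ is not amenable, take the map of Theorem \ref{optimal}. A section with $\omega_s(0+)=0$ would have $\omega_s(t)\ge1$ for all small $t$ by (\ref{ineq}), which is absurd.
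\end{proof}

\subsection{An application: Cones}

We use the following theorem of Shulman \cite{Sh}: for separable $A$, every $\ast$-homomorphism $CA\to B/I$ lifts to a contractive asymptotic homomorphism.

\begin{theorem}\label{cones}
Let $A$ be separable and $\epsilon>0$. Every $\ast$-homomorphism $f:CA\to B/I$ lifts to an equicontinuous asymptotic homomorphism $(f_t)$ consisting of contractive, positive, selfadjoint maps such that
$$\|f_t(x)-f_t(y)\|\le\Big(\frac1{4\epsilon}+4\Big)\|x-y\|+\epsilon\qquad(t\ge1,\ \|x\|,\|y\|\le1).$$
There is an $f$, with $A$ and $B$ separable and exact, for which no lift satisfies such an estimate with $\epsilon\le1$ and a coefficient smaller than $\frac1{4\epsilon}-\frac12$.
\end{theorem}
\begin{proof}
Let $(g_t)$ be an asymptotic homomorphism lifting $f$. The functions $t\mapsto g_t(xy)-g_t(x)g_t(y)$ vanish at infinity and take values in $I$, and the same holds for the defects of linearity and selfadjointness. So $(g_t)$ induces a $\ast$-homomorphism
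$$g:CA\to C_b([1,\infty),B)/C_0([1,\infty),I).$$
Its range is separable. Apply Theorem \ref{section} to the quotient map onto this range from its preimage in $C_b([1,\infty),B)$, and let $s$ be the resulting section. Put $f_t(x)=s(g(x))(t)$. The function $t\mapsto f_t(x)-g_t(x)$ lies in $C_0([1,\infty),I)$, so $(f_t)$ is an asymptotic homomorphism lifting $f$. It inherits the remaining properties from $s$.

For the last statement let $B\to D$ be the map of Theorem \ref{optimal} for $\Gamma=\F_2$, and let $f:CD\to D$ be evaluation at $1$. This $f$ has the linear isometric right inverse $x\mapsto\mathrm{id}_{(0,1]}\otimes x$. Composing it with any lift of $f$ gives a section of $B\to D$ that satisfies the same estimate as the lift, and Theorem \ref{optimal} applies.
\end{proof}

\end{document}
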